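# Exact stability thresholds for fractional discrete vortex solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study vortex solitons of the discrete nonlinear Schrödinger equation on the infinite square lattice, with a fractional Laplacian of exponent $0<\alpha<1$. We prove that spectrally stable vortices of every topological charge exist for every $\alpha$. For small $\alpha$ we decide stability along the entire branch, down to the edge of the linear band. Each vortex considered is stable if and only if its propagation constant satisfies $\lambda\ge\lambda_c(\alpha)=4+c_*\sqrt\alpha+O(\alpha)$, and its threshold power is strictly increasing in $\alpha$. We give $c_*$ in closed form for the square, diamond and eight-site vortices. For $\alpha$ near 1 we prove that the stability domain of the eight-site vortex is disconnected, and we find the exact asymptotic positions of three transitions.

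## I. Introduction

A vortex soliton is a localized wave whose phase advances by $2\pi S$ around a core. The integer $S$ is its topological charge. On a lattice, such as an array of optical waveguides, the wave is concentrated on a few sites, and its stability depends on their positions and relative phases.

The usual model for these states is the discrete nonlinear Schrödinger (DNLS) equation [1]. Its analytical theory starts from the anticontinuous limit of uncoupled sites [2]. For weak nearest-neighbor coupling, Pelinovsky, Kevrekidis and Frantzeskakis [3] classified vortices on square contours and found the eight-site vortex with $S=2$ unstable. Kevrekidis [4,5] derived the leading-order eigenvalues for general couplings and, with numerical support, showed that couplings beyond nearest neighbors can stabilize that vortex. This theory applies at high power. The point where stability is lost, through a collision of an internal mode with the continuous spectrum, is located numerically. The instability mechanism is known, under a Fermi golden rule hypothesis [6].

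The fractional discrete Laplacian [7] is a natural source of long-range coupling. For such lattices there are rigorous results on solitons without vorticity [8,9]. Mejía-Cortés and Molina [10] computed fractional vortices with $S=1,2$ on a $17\times17$ lattice for four values of $\alpha$. They observed that the power needed for stability falls as $\alpha$ is reduced, and that the stability domain of the eight-site vortex splits into pieces at the larger exponents. Zhong et al. [11] studied vortices numerically in a related fractional model. We know of no proof of either observation, and of no formula for the thresholds.

Here we prove that both effects occur on the infinite lattice, obtain the laws they obey, and construct stable vortices of arbitrary charge. Standard weak-coupling theory does not reach the small-$\alpha$ threshold, because the linear band keeps a width close to 1 as $\alpha\to0$. The coupling does become small between weighted spaces. This allows us to follow a vortex up to the band edge and to verify the golden rule condition.

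## II. Model

We consider the equation of Ref. [10] for $n=(n_1,n_2)\in\mathbb Z^2$ and $\chi>0$:

$$
i\dot C_n+4C_n+\sum_{m\ne n}K^\alpha(n-m)(C_m-C_n)+\chi|C_n|^2C_n=0. \tag{1}
$$

The power is $P=\sum|C_n|^2$. The kernel is $K^\alpha=\alpha\kappa_\alpha$, where

$$
\kappa_\alpha(n)=\frac1{\Gamma(1-\alpha)}\int_0^\infty p_s(n)\frac{ds}{s^{1+\alpha}},\qquad p_s(n)=e^{-4s}I_{n_1}(2s)I_{n_2}(2s). \tag{2}
$$

The sum in (1) equals $-(-\Delta)^\alpha C_n$, and $-\Delta$ has the symbol $\sigma(\xi)=4-2\cos\xi_1-2\cos\xi_2$. Linear waves proportional to $e^{i\lambda t}$ fill the band $4-8^\alpha\le\lambda\le4$. We write $\langle n\rangle=1+|n|$. Inner products are antilinear in the first entry, and $\lesssim$ denotes an inequality up to a constant.

**The coupling.** As $|n|\to\infty$, uniformly in $0\le\alpha<1$,

$$
\Gamma(1-\alpha)\,\kappa_\alpha(n)=\Big(\frac{4^\alpha\Gamma(1+\alpha)}{\pi}+o(1)\Big)|n|^{-2-2\alpha}. \tag{3}
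$$

The decay is algebraic [7], rather than faster than exponential as stated in [10]. To obtain the uniformity, put $s=|n|^2r$ in (2). The local limit theorem gives $|n|^2p_s(n)\to(4\pi r)^{-1}e^{-1/(4r)}$. Dominated convergence applies because $p_s(n)\lesssim\min(s^{-1},s^2|n|^{-6})$ for $|n|>1$. This bound follows from the Fourier integral when $s\ge1$ and from the Bessel series when $s\le1$.

Turán's inequality $I_1^2>I_0I_2$ and the inequality $I_0>I_2$ give

$$
\kappa_\alpha(1,1)>\kappa_\alpha(2,0)>\kappa_\alpha(2,2)>0\qquad(0\le\alpha<1). \tag{4}
$$

We shall need values of $\kappa_0$ and of $\eta(n)=\lim_{\alpha\to1}\kappa_\alpha(n)/(1-\alpha)$ for $|n|>1$. Let $A(n)=4\int_0^\infty[p_s(0)-p_s(n)]ds$ be the potential kernel of the simple random walk. It is harmonic away from the origin, with $A(1,0)=1$ and $A(j,j)=\frac4\pi\sum_{k=1}^j(2k-1)^{-1}$ [12]. Together with symmetry, these facts determine it recursively. The Bessel recurrence gives, with $\mathbf e=(1,0)$,

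$$
4n_1\kappa_0(n)=A(n+\mathbf e)-A(n-\mathbf e),\qquad n_1\eta(n)=\kappa_0(n-\mathbf e)-\kappa_0(n+\mathbf e).
$$

The first identity yields

| $n$ | $(1,0)$ | $(1,1)$ | $(2,0)$ | $(2,1)$ | $(3,0)$ | $(3,2)$ |
|---|---|---|---|---|---|---|
| $\kappa_0(n)$ | $1-\frac2\pi$ | $\frac2\pi-\frac12$ | $2-\frac6\pi$ | $\frac{10}{3\pi}-1$ | $\frac{19}3-\frac{178}{9\pi}$ | $1-\frac{46}{15\pi}$ |

and the second then yields

$$
\eta(1,1)=2-\frac{16}{3\pi},\qquad \eta(2,0)=\frac{80}{9\pi}-\frac83,\qquad \eta(2,2)=\frac{16}{5\pi}-1. \tag{5}
$$

**Stationary modes.** For $\lambda>4$ set

$$
C_n=\sqrt{\frac{\lambda-3}{\chi}}\,e^{i\lambda t}u(n),\qquad \gamma=\frac{\lambda-4}{\lambda-3},\qquad \epsilon=\frac{\alpha}{\lambda-3}=\alpha(1-\gamma).
$$

Equation (1) becomes

$$
Hu=|u|^2u, \tag{6}
$$

where $H$ has the symbol

$$
h=\gamma+(1-\gamma)\sigma^\alpha=1+\epsilon\beta,\qquad \beta=\frac{\sigma^\alpha-1}{\alpha}.
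$$

The off-diagonal entries of $H$ are $-\epsilon\kappa_\alpha(n-m)$. Convexity and the weighted arithmetic-geometric mean inequality give

$$
\log\sigma\le\beta\le7,\qquad h\ge\sigma^\epsilon. \tag{7}
$$

Thus $\beta$, $1/h$, $\beta/h$ and $\beta^2/h$ are bounded in $L^2$ for small $\epsilon$, however close $\lambda$ is to 4.

Perturb $u$ by $ae^{-i\nu t'}+\bar be^{i\bar\nu t'}$, where $t'=(\lambda-3)t$. The linearized problem for $w=(a,b)$ is

$$
\mathcal Lw=\nu Jw,\qquad \mathcal L=H-V,\qquad V=\begin{pmatrix}2|u|^2&u^2\\ \bar u^2&2|u|^2\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}. \tag{8}
$$

We call $u$ *stable* if the spectrum of $J\mathcal L$ on $\ell^2$ is real. Since $V$ is compact, the essential spectrum is real, with the gap $(-\gamma,\gamma)$, and any nonreal spectrum consists of eigenvalues. The spectrum is symmetric about both axes.

## III. Discrete vortex solitons

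### A. Patterns and results

A pattern is a cycle of $Z$ sites $\Lambda=\{m_0,\dots,m_{Z-1}\}$ with phases $\theta_j^0$. Its seed is $u^0=\sum_je^{i\theta_j^0}\delta_{m_j}$. The charge is the sum of the phase increments around the cycle, each taken in $(-\pi,\pi)$, divided by $2\pi$. We consider four families.

- **(a) Square**, $S=1$: the sites $(0,0),(1,0),(1,1),(0,1)$.
- **(b) Diamond**, $S=1$: the sites $(1,0),(0,1),(-1,0),(0,-1)$.
- **(c) Eight-site square**, $S=2$: the sites $(1,0),(1,1),(0,1),\dots,(1,-1)$ around the origin.
- **(d) Ring**, any $S\ge1$: here $Z=2S+1$, and $m_j$ is a site nearest to $R(\cos\frac{2\pi j}Z,\sin\frac{2\pi j}Z)$. The radius $R$ is fixed and large, depending only on $S$.

In (a)–(c), which were computed in [10], $\theta_j^0=\pi j/2$. In (d) the phases are close to $2\pi Sj/Z$ and are supplied by Lemma 1.

Write $\kappa_{jk}=\kappa_\alpha(m_j-m_k)$ and $\theta_{jk}=\theta_j-\theta_k$. As in [3,4], we use the phase energy $W=\sum_{j<k}\kappa_{jk}\cos\theta_{jk}$. Its Hessian $M_\alpha$ at $\theta^0$ is given by

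$$
\langle x,M_\alpha x\rangle=-\sum_{j<k}\kappa_{jk}\cos\theta^0_{jk}\,|x_j-x_k|^2. \tag{9}
$$

Let $\mu_*$ be the largest eigenvalue of $M_0$, and put $c_*=\sqrt{2\mu_*}$. All constants below may depend on the pattern.

**Theorem 1 (every charge and exponent).** *Fix one of the patterns and $\alpha_1<1$. For $0<\alpha\le\alpha_1$, $\lambda>4$ and sufficiently small $\epsilon$, Eq. (6) has a vortex solution of charge $S$ with*

$$
|u(n)-u^0(n)|\lesssim\epsilon\langle n\rangle^{-7/4},\qquad P=\frac Z\chi\,[\lambda-3+O(\alpha)]. \tag{10}
$$

*For (a)–(c) this holds uniformly in $0<\alpha<1$. For each pattern there is a constant $c_1$, depending on $\alpha_1$, such that the vortex exists and is stable whenever $\alpha\le\alpha_1$ and $\lambda\ge4+c_1\sqrt\alpha$.*

**Theorem 2 (exact threshold).** *For each pattern there is $\alpha_0>0$ such that, for $0<\alpha<\alpha_0$, the vortex exists for all $\lambda>4$ and is stable if and only if $\lambda\ge\lambda_c(\alpha)$. The threshold and the corresponding power are strictly increasing in $\alpha$, and*

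$$
\lambda_c=4+c_*\sqrt\alpha+O(\alpha),\qquad P_c=\frac Z\chi\,\big[1+c_*\sqrt\alpha+O(\alpha)\big]. \tag{11}
$$

*For the square, diamond and eight-site vortices, respectively,*

$$
c_*^2=\frac8\pi-2,\qquad c_*^2=8-\frac{24}\pi,\qquad c_*^2=\frac{16}\pi-4. \tag{12}
$$

*For $4<\lambda<\lambda_c$, every growth rate is $O(e^{-c/\alpha})$ for some $c>0$.*

**Theorem 3 (disconnected stability domain).** *Put $\tau=(1-\alpha)\lambda$ and*

$$
\tau_1=\frac{9\pi}{160-48\pi}\approx3.07,\qquad \tau_2=\frac{45\pi}{512-150\pi}\approx3.47,\qquad \tau_3=\frac{9\pi}{84\pi-256}\approx3.58.
$$

*For every $\delta>0$ there are $\alpha_2<1$ and $\lambda_2$ with the following property. Suppose that $\alpha_2<\alpha<1$, $\lambda>\lambda_2$, and $|\tau-\tau_i|\ge\delta$ for $i=1,2,3$. Then the eight-site vortex is stable for $\tau\in(\tau_1,\tau_2)\cup(\tau_3,\infty)$ and unstable for $\tau\in(0,\tau_1)\cup(\tau_2,\tau_3)$.*

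### B. The phase energy

Part (ii) of the next lemma will ensure that the fastest internal mode radiates once it enters the band.

**Lemma 1.** *(i) For $0\le\alpha<1$, the phases $\theta^0$ are a critical point of $W$, smooth in $\alpha$, and $M_\alpha\ge0$. In case (d) the kernel of $M_\alpha$ consists of the constant vectors. In cases (a)–(c) it is spanned by $(1)_j$ and $((-1)^j)_j$.*

*(ii) Let $d=2$ in cases (a)–(c) and $d=1$ in case (d). If $M_0x=\mu_*x$ and $x\ne0$, then $\sum_jx_je^{i\theta^0_j}Q(m_j)\ne0$ for some harmonic polynomial $Q$ of degree at most $d$. Here $\theta^0$ is taken at $\alpha=0$.*

*Proof.* In (a)–(c), each $m_j$ lies on a mirror line of the lattice that exchanges $m_{j+k}$ and $m_{j-k}$. Hence $\partial_jW=0$. Only sites whose indices have equal parity interact in (9).

In (a) and (b), the form (9) is $\kappa(|x_0-x_2|^2+|x_1-x_3|^2)$, with $\kappa=\kappa_\alpha(1,1)$ and $\kappa=\kappa_\alpha(2,0)$ respectively. The top eigenvalue is $2\kappa$, and on its eigenspace $(x_je^{i\theta_j^0})=(y,y',y,y')$. These vectors are detected by $Q=1$ together with $Q=n_1n_2$ in (a), or $Q=n_1^2-n_2^2$ in (b).

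In (c), the even sites and the odd sites each form a square. Each square contributes the eigenvalues

$$
0,\qquad 2(\kappa'-\kappa''),\qquad 4\kappa',\qquad 2(\kappa'-\kappa'') \tag{13}
$$

on the vectors with $x_{j+2}=i^lx_j$, for $l=0,1,2,3$. Here $(\kappa',\kappa'')$ is $(\kappa_\alpha(1,1),\kappa_\alpha(2,0))$ for the even sites and $(\kappa_\alpha(2,0),\kappa_\alpha(2,2))$ for the odd sites. By (4), part (i) holds and $\mu_*=4\kappa_0(1,1)$ is simple. Its eigenvector is detected by $Q=1$. These values of $\mu_*$ give (12).

In (d), by (3), the normalized couplings converge as $R\to\infty$ to the circulant couplings $\psi_j=\sin^{-2-2\alpha}(\pi j/Z)$, uniformly in $\alpha$. For these, the phases $2\pi Sj/Z$ are critical. The Hessian has eigenvectors $e^{\pm2\pi ilj/Z}$, $0\le l\le S$, with eigenvalues

$$
\mu_l=\tfrac12[\hat\psi(S+l)+\hat\psi(S-l)]-\hat\psi(S),\qquad \hat\psi(l)=\sum_{j=1}^{Z-1}\psi_j\cos\frac{2\pi lj}Z.
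$$

For $a>0$ and $0<\vartheta<\pi$ one has [13]

$$
\int_{\mathbb R}|\Gamma(a+iy)|^2e^{(2\vartheta-\pi)y}dy=\frac{2\pi\Gamma(2a)}{(2\sin\vartheta)^{2a}}.
$$

So $\psi_j$ is a superposition, with positive weight, of the sequences $\cosh[y(j-Z/2)]$, $y>0$. For each of these,

$$
\sum_{j=1}^{Z-1}\cosh[y(j-Z/2)]\cos\frac{2\pi lj}Z=\frac{\sinh y\,\sinh(yZ/2)}{\cosh y-\cos(2\pi l/Z)}-\cosh\frac{yZ}2.
$$

Therefore $\hat\psi(0)>\dots>\hat\psi(S)$. Since $\hat\psi(S+l)=\hat\psi(S+1-l)$, we get $0=\mu_0<\mu_1<\dots<\mu_S$ for all $\alpha\in[0,1]$. The implicit function theorem, with $\theta_0=0$, gives (i) for large $R$.

On the limiting top eigenspace, $x_je^{i\theta_j^0}$ is a combination of $1$ and $e^{-2\pi ij/Z}$. The pairing of this plane with $1$ and $(n_1+in_2)/R$ is nondegenerate. This persists for the nearby spectral subspace at large $R$, which proves (ii). ∎

### C. Existence

Write $H^{-1}=1+\epsilon G$, where $G$ has the symbol $-\beta/h$. We have $|\nabla^j\beta|\lesssim|\xi|^{-j}$ for $1\le j\le3$, uniformly in $\alpha$. With (7), this gives $|\nabla^j(\beta/h)|\lesssim|\xi|^{-1/4-j}$ for $0\le j\le3$ and small $\epsilon$. Split the Fourier integral smoothly at $|\xi|\sim1/|n|$, and integrate the outer part by parts three times. The kernel of $G$ and its first differences then satisfy

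$$
|G(n)|\lesssim\langle n\rangle^{-7/4},\qquad |\nabla G(n)|\lesssim\langle n\rangle^{-11/4}. \tag{14}
$$

We follow the Lyapunov–Schmidt scheme of [3], applied to $u=H^{-1}g$ with $g=|u|^2u$. Put $u=\sum_jr_je^{i\theta_j}\delta_{m_j}+v$, with $v=0$ on $\Lambda$. The equation splits into

$$
v=|v|^2v+\epsilon Gg\quad\text{off }\Lambda,\qquad r_j-r_j^3=\epsilon\,\mathrm{Re}\,[e^{-i\theta_j}(Gg)(m_j)], \tag{15}
$$

and the conditions $\Phi_j:=\mathrm{Im}\,[e^{-i\theta_j}(Gg)(m_j)]=0$.

By (14), $u\mapsto Gg$ is a uniformly bounded cubic map in the norm $\sup\langle n\rangle^{7/4}|u(n)|$, and also in $\ell^2$. The contraction principle gives a unique solution of (15) near $r_j=1$, $v=0$. It is smooth in $\theta$, and $r_j-1$ and $v$ are $O(\epsilon)$. Since $\beta/h=\beta+O(\epsilon)$ in $L^2$,

$$
v(n)=\epsilon\sum_k\kappa_\alpha(n-m_k)e^{i\theta_k}+O_{\ell^2}(\epsilon^2),\qquad \Phi_j=\partial_jW+O_{C^1}(\epsilon). \tag{16}
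$$

The number $\langle g,u-g-\epsilon Gg\rangle$ is real, so $\sum r_j^3\Phi_j=0$. For rings we fix $\theta_0=0$ and solve the remaining $Z-1$ equations by Lemma 1. This gives $\theta=\theta^0+O(\epsilon)$.

For (a)–(c) we take $\theta=\theta^0$. Consider the reflection through $m_j$, followed by complex conjugation and multiplication by $e^{2i\theta_j}$. It preserves (15), so by uniqueness it fixes $u$. Hence $\Phi_j=0$. This proves (10) in all cases.

In (a)–(c), uniqueness also shows that a quarter turn multiplies $u$ by $i^S$. Thus $\sum g=0$, and $(Gg)(n)=\sum_m[G(n-m)-G(n)]g(m)$. Using (14) and $|g(m)|\lesssim\langle m\rangle^{-21/4}$, we find

$$
|v(n)|\lesssim\epsilon\langle n\rangle^{-11/4}\qquad\text{in cases (a)–(c)}. \tag{17}
$$

### D. Reduction of the stability problem

Using the actual phases of $u$, define the phase and amplitude modes

$$
e_j=2^{-1/2}(e^{i\theta_j},-e^{-i\theta_j})\delta_{m_j},\qquad f_j=Je_j,
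$$

and put $\mathcal Ex=\sum x_je_j$. Let $V_0$ be $V$ evaluated at $r_j=1$, $v=0$. Then $1-V_0$ equals $0$ on the $e_j$, $-2$ on the $f_j$, and $1$ off $\Lambda$.

We have $\langle e_j,\mathcal Le_k\rangle=-\epsilon\kappa_{jk}\cos\theta_{jk}$ for $j\ne k$, and $\langle e_j,\mathcal Le_j\rangle=H(m_j,m_j)-r_j^2$. Evaluating the latter from (6) gives

$$
\mathcal E^*\mathcal L\mathcal E=-\epsilon M_\alpha+O(\epsilon^2). \tag{18}
$$

We now reduce (8) to a $Z\times Z$ matrix by the Schur complement (Grushin) method [14], in a form that remains valid on the continuous spectrum. For a small fixed $\nu_0<1/8$, let

$$
\Omega_0=\{|\nu|\le\nu_0,\ |\mathrm{Re}\,\nu|\le\gamma\},\qquad \Omega_+=\{|\nu|\le\nu_0,\ \mathrm{Re}\,\nu\ge\gamma,\ \mathrm{Im}\,\nu\ge0\}.
$$

**Lemma 2.** *For small $\epsilon$, every nonreal eigenvalue of (8) satisfies $|\nu|\lesssim\sqrt\epsilon$. There is a matrix function $D$, continuous on $\Omega_0\cup\Omega_+$ and holomorphic in the interior, such that a nonreal $\nu$ in this set is an eigenvalue exactly when $\det D(\nu)=0$. Moreover,*

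$$
D(\nu)=\tfrac12\nu^2-\epsilon M_\alpha+O(\epsilon^2+\epsilon|\nu|), \tag{19}
$$

$$
D(\bar\nu)=D(\nu)^*,\qquad D''(\nu)=1+O(\epsilon)\qquad\text{on }\Omega_0, \tag{20}
$$

$$
D(\nu)=D(\gamma)+(\nu-\gamma)\big[\tfrac12(\nu+\gamma)+O(\epsilon)\big]\qquad\text{on }\Omega_+. \tag{21}
$$

*For (a)–(c) the estimates are uniform in $0<\alpha<1$.*

*Proof. Step 1: location of nonreal eigenvalues.* We may assume $\mathrm{Re}\,\nu\ge0$. Since $\nu\langle w,Jw\rangle$ is real, we can normalize $\|a\|_2=\|b\|_2=1$. The second row of (8) reads $b=(H+\nu)^{-1}(Vw)_2$. We have

$$
|(h+\nu)^{-1}-(1+\nu)^{-1}|\le\epsilon|\beta|/h,
$$

and $Vw$ is bounded in $\ell^1$ and is $O(\epsilon^2)$ off $\Lambda$. So the part of $b$ off $\Lambda$ has norm $O(\epsilon)$, and the restriction $w_\Lambda$ has norm at least $1/2$.

Because $\beta$ is bounded in $L^2$, Eq. (8) restricted to $\Lambda$ gives $[J(1-V_0)-\nu]w_\Lambda=O(\epsilon)$. On $\Lambda$ the square of $J(1-V_0)$ vanishes. Since also $|\nu|\le\|\mathcal L\|\lesssim1$, we obtain $\nu^2=O(\epsilon)$.

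*Step 2: the free resolvent.* Let $\mathcal X$ and $\mathcal X'$ have the norms $\sup\langle n\rangle^{-1/4}|w(n)|$ and $\sum\langle n\rangle^{1/4}|w(n)|$. By (10), $V-V_0=O(\epsilon)$ as a map $\mathcal X\to\mathcal X'$. A convolution kernel bounded by $\langle n\rangle^{1/4}$ defines a map $\mathcal X'\to\mathcal X$ of norm at most 1. In this operator norm we compare

$$
\mathcal R(\nu)=(H-\nu J)^{-1}\qquad\text{with}\qquad \mathcal R_0(\nu)=(1-\nu J)^{-1}.
$$

A tilde will indicate that $h$ is replaced by $\tilde h=\max(h,1/2)$, with $u$ unchanged. Since $|\tilde h-1|\le\epsilon|\beta|$, the difference $\tilde{\mathcal R}-\mathcal R_0$ is holomorphic and $O(\epsilon)$ on $|\nu|\le2\nu_0$.

If $\gamma\ge1/2$, then $\tilde h=h$. Otherwise $\alpha<2\epsilon$, and $(H-\nu)^{-1}-(\tilde H-\nu)^{-1}$ has the kernel

$$
\frac1{\frac12-\nu}\int_\gamma^{1/2}\frac{F_n(E)}{E-\nu}\,dE, \tag{22}
$$

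where

$$
F_n(E)=(\tfrac12-E)\,\rho_n(s(E))\,s'(E),\qquad s(E)=\Big(\frac{E-\gamma}{1-\gamma}\Big)^{1/\alpha},
$$

and $\rho_n(s)=(2\pi)^{-2}\int e^{in\cdot\xi}\delta(\sigma-s)\,d\xi$. Polar coordinates in the variables $2\sin(\xi_i/2)$ show that $|\rho_n|\lesssim1$ and $|\rho_n'|\lesssim\langle n\rangle s^{-1/2}$ for $0<s\le1$.

The base of the power in $s(E)$ is at most $1/2$. Hence, for $0\le j\le4$, the function $F_n(E)/(E-\gamma)^j$, extended by zero, is $O(e^{-c/\epsilon})$ and has Lipschitz constant $O(\langle n\rangle e^{-c/\epsilon})$. Its Hölder norm of order $1/4$ is therefore $O(\langle n\rangle^{1/4}e^{-c/\epsilon})$. By the Plemelj–Privalov theorem, its Cauchy integral obeys the same Hölder bound on the closed upper half-plane.

The case $j=0$ controls (22) up to the real axis. The case $j=1$ controls its difference quotient between $\nu$ and $\gamma$. When $\mathrm{Re}\,\nu\le\gamma$, the inequality $|E-\nu|\ge E-\gamma$ controls three derivatives directly. This last bound also applies to $(H+\nu)^{-1}$ throughout $\Omega_0\cup\Omega_+$.

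Thus $\mathcal R$ extends continuously to $\Omega_0\cup\Omega_+$, and $\mathcal R-\tilde{\mathcal R}=O(e^{-c/\epsilon})$. The difference $\mathcal R-\mathcal R_0$ is $O(\epsilon)$. So are its first two derivatives on $\Omega_0$ and its difference quotient at $\gamma$ on $\Omega_+$.

*Step 3: the matrix.* Given $x\in\mathbb C^Z$, solve

$$
w=\mathcal R(\nu)(Vw+\mathcal Ey),\qquad \mathcal E^*w=x \tag{23}
$$

for $(w,y)\in\mathcal X\times\mathbb C^Z$, and define $D(\nu)x=y$. At $(\mathcal R,V)=(1,V_0)$ this linear system is boundedly invertible. For small $\nu_0$ and $\epsilon$, a Neumann series gives a unique solution, analytic in $(\mathcal R,V)$, with

$$
w=\mathcal Ex+O_{\mathcal X}\big((|\nu|+\epsilon)|x|\big). \tag{24}
$$

For nonreal $\nu$, and for $\nu=0$, the solution lies in $\ell^2$ and satisfies $(\mathcal L-\nu J)w=\mathcal Ey$. This gives the eigenvalue criterion and the symmetry in (20).

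At $(\mathcal R_0(\nu),V_0)$ the solution is $w=\sum x_j(e_j-\frac\nu2f_j)$ and $y=\frac12\nu^2x$. Step 2 and the chain rule now give the rest of (20), and (21). They also give

$$
D=\tilde D+O(e^{-c/\epsilon}),\qquad \tilde D(\nu)=\tfrac12\nu^2+O(\epsilon), \tag{25}
$$

where $\tilde D$ is holomorphic on $|\nu|\le2\nu_0$ and $\tilde D(\bar\nu)=\tilde D(\nu)^*$.

Finally, $\tilde D(0)$ is the Schur complement of $\tilde H-V$ onto the phase modes in $\ell^2$. The off-diagonal blocks are $O(\epsilon)$. The complementary block has a bounded inverse, since it is $-2+O(\epsilon)$ on the $f_j$ and at least $1/2-O(\epsilon)$ off $\Lambda$, with $O(\epsilon)$ coupling between the two. By (18), $\tilde D(0)=-\epsilon M_\alpha+O(\epsilon^2)$. Cauchy's estimate and (25) give (19). ∎

We also need the sign of $D$ on the continuous spectrum. For real $\nu\in(\gamma,\nu_0]$, pair $w$ with $Vw+\mathcal Ey$ in (23) and take imaginary parts. Since $\langle w,Vw\rangle$ is real,

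$$
\mathrm{Im}\,\langle x,D(\nu)x\rangle=-\frac1{4\pi}\int_{h=\nu}|\hat\varphi|^2\frac{dl}{|\nabla h|}\le0, \tag{26}
$$

where $\varphi\in\ell^1$ is the first component of $Vw+\mathcal Ey$.

### E. Absence of instability inside the gap

For (a)–(c), $M_\alpha$ has a second null vector, so first-order theory does not decide stability. An exact identity fixes the missing sign.

**Lemma 3.** *For $\alpha\le\alpha_1$ and small $\epsilon$, $D(0)\le0$, and there is no nonreal eigenvalue in $\Omega_0$.*

*Proof.* The vector $w_1=(u,-\bar u)$ satisfies $\mathcal Lw_1=0$, so $D(0)$ is singular. For rings, its other $Z-1$ eigenvalues are negative by (19) and Lemma 1.

For (a)–(c), put $w_2=(\bar u,-u)$. Equation (6) gives

$$
\mathcal Lw_2=(u^2-\bar u^2)(u,\bar u),\qquad \langle w_2,\mathcal Lw_2\rangle=-4\sum_n\big(\mathrm{Im}\,u(n)^2\big)^2\le0. \tag{27}
$$

Since $u^2$ is real on $\Lambda$, $\mathcal Lw_2$ vanishes there. So $w_1$ and $w_2$ are $\mathcal L$-orthogonal to all vectors supported on $\Lambda$.

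On the span of the $f_j$ and the vectors $\mathcal Ex$ with $x\perp\ker M_\alpha$, the form $\mathcal L$ is negative definite. Indeed, its diagonal blocks are $-2+O(\epsilon)$ and (18), and its off-diagonal blocks are $O(\epsilon)$. Up to $O(\epsilon)$, the vectors $w_1,w_2$ form a basis of $\mathcal E\ker M_\alpha$. Adjoining them gives a subspace of dimension $2Z$ on which $\mathcal L\le0$.

On the other hand, $\mathcal L>0$ on vectors vanishing on $\Lambda$. For such vectors,

$$
\langle w,Vw\rangle\lesssim\epsilon^2\|w\|_\infty^2\lesssim\epsilon^2\|1/h\|_{L^1}\langle w,Hw\rangle.
$$

Suppose that $\langle x,D(0)x\rangle>0$ for some $x$. The corresponding solution of (23) has positive $\mathcal L$-form and is $\mathcal L$-orthogonal to all vectors vanishing on $\Lambda$. Then $\mathcal L>0$ on a subspace of codimension $2Z-1$, which is impossible. Hence $D(0)\le0$.

Now let $\nu\in\Omega_0$ be nonreal, let $|x|=1$, and put $q(z)=\langle x,D(z)x\rangle$. The second divided difference of $q$ at $0,\nu,\bar\nu$ is the average of $q''/2$ over the triangle with these vertices. By (20),

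$$
\frac{q(0)}{|\nu|^2}+2\,\mathrm{Re}\,\frac{q(\nu)}{\nu(\nu-\bar\nu)}=\frac12+O(\epsilon). \tag{28}
$$

Since $q(0)\le0$, this forces $q(\nu)\ne0$. ∎

*Proof of Theorem 1.* Existence was shown in Sec. III C. If $\lambda\ge4+c_1\sqrt\alpha$, then $\epsilon\le1/c_1$ and $\gamma^2/\epsilon\ge c_1^2/(1+c_1)$. For large $c_1$, Lemma 2 places every nonreal eigenvalue in $\Omega_0$, where Lemma 3 excludes it. ∎

### F. The threshold at small exponent

*Proof of Theorem 2.* Since $\epsilon<\alpha$, the vortex exists for all $\lambda>4$ when $\alpha$ is small. By Theorem 1 it suffices to consider $\gamma\le\gamma_0$, for a small fixed $\gamma_0\le\nu_0$. We show that stability is equivalent to $D(\gamma)\ge0$.

*Step 1: the curve.* Use $(\alpha,\gamma)\in[0,\alpha_0]\times[0,\gamma_0]$ as parameters, with $\beta=\log\sigma$ at $\alpha=0$. Note that $h-\gamma=(1-\gamma)\sigma^\alpha$. For small $\alpha_0$, the symbols $\beta/h$ and $1/(h\pm\gamma)$, and their parameter derivatives up to order three, are $O(\sigma^{-1/4})$. This bound lies in $L^2$. Solving the equations of Sec. III C in $\ell^2$, and (23) in $\ell^\infty$, shows that $u$ and $D(\gamma)$ are $C^2$ on the closed rectangle.

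At $\alpha=0$ we have $H=1$, $\|u\|_2^2=Z$ and $D(\gamma)=\gamma^2/2$. Hence

$$
D(\gamma)=\tfrac12\gamma^2-\alpha N(\alpha,\gamma),
$$

with $N$ Hermitian and $C^1$. By (19), $N(0,0)=M_0$. The largest eigenvalue $\mu(\alpha,\gamma)$ of $N$ is Lipschitz, and it exceeds $\mu_*/2$ if the rectangle is small. Therefore

$$
D(\gamma)\ge0\iff\gamma\ge\sqrt{2\alpha\,\mu(\alpha,\gamma)}.
$$

The square root has Lipschitz constant $O(\sqrt\alpha)$ in $\gamma$. So the condition reads $\gamma\ge\gamma_c$, where $\gamma_c=c_*\sqrt\alpha+O(\alpha)$ is the unique solution of the equality. Since $\lambda=4+\gamma/(1-\gamma)$, this gives (11).

Subtract the equalities for two values of $\alpha$. The difference quotient of $\gamma_c$ with respect to $\sqrt\alpha$ is then $c_*+O(\sqrt{\alpha_0})$. Also $\chi P=\|u\|_2^2/(1-\gamma)$, with $\partial_\gamma\|u\|_2^2=O(\alpha)$ and $\partial_\alpha\|u\|_2^2=O(1)$. So the corresponding quotient of $\chi P_c$ is $Zc_*+O(\sqrt{\alpha_0})$. Both quotients are positive, which proves the monotonicity.

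*Step 2: stability for $\gamma\ge\gamma_c$.* By Lemmas 2 and 3, instability would give $D(\nu)x=0$ with $|x|=1$, $\nu\in\Omega_+$ and $\mathrm{Re}\,\nu>\gamma$. Then (21) implies

$$
(\nu-\gamma)\big[\tfrac12(\nu+\gamma)+O(\alpha)\big]=-\langle x,D(\gamma)x\rangle\le0.
$$

Both factors have positive real part, because $\gamma\gtrsim\sqrt\alpha$. Their product cannot lie in $(-\infty,0]$, so the vortex is stable.

*Step 3: no real zero near the fastest mode for $0<\gamma<\gamma_c$.* The lowest eigenvalue of $D(\gamma)$ is $-\zeta_0$, where $\zeta_0=\alpha\mu-\gamma^2/2>0$. Put $\zeta=(\nu^2-\gamma^2)/2$ and consider the half-disc

$$
U=\{|\zeta-\zeta_0|\le\delta\zeta_0,\ \mathrm{Im}\,\zeta\ge0\},\qquad \delta_0/2\le\delta\le\delta_0.
$$

Fix $\delta_0<1/2$ so small that $\mu_*$ is the only eigenvalue of $M_0$ within $\delta_0\mu_*$ of $\mu_*$. Then choose $\delta$ so that the arc stays at distance $\gtrsim\zeta_0$ from the $Z$ eigenvalues of $-D(\gamma)$. On $U$ we have $\nu\in\Omega_+$ and $|\nu^2/(2\alpha)-\mu|\le\delta_0\mu$. Thus (21) becomes

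$$
D=D(\gamma)+\zeta\,[1+O(\sqrt\alpha)]. \tag{29}
$$

We claim that $D$ is invertible on the diameter of $U$, for all small $\alpha$ and all $\gamma\in(0,\gamma_c)$. Otherwise there is a sequence $\alpha\to0$, with real $\nu>\gamma$ and unit vectors $x$, such that $D(\nu)x=0$. Along a subsequence $x\to x^*$, and $M_0x^*=\mu_*x^*$ by (19).

Let $\varphi$ be as in (26). By (24), together with (10) when $d=1$ and (17) when $d=2$,

$$
\sum_n\langle n\rangle^d\Big|\varphi(n)-2^{-1/2}\sum_jx_j^*e^{i\theta_j^0}\delta_{m_j}(n)\Big|\to0. \tag{30}
$$

By (26), $\hat\varphi$ vanishes on the curve $\sigma=s(\nu)$, where $0<s(\nu)\le2^{-1/\alpha}$. This curve contains points $(\pm p,0)$, $(0,\pm p)$ and $(\pm p',\pm p')$, with $p,p'\to0$. So $\varphi$ sums to zero against each of

$$
\cos pn_1,\qquad \frac{\sin pn_i}p,\qquad \frac{2(\cos pn_2-\cos pn_1)}{p^2},\qquad \frac{\sin p'n_1\,\sin p'n_2}{p'^2}.
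$$

These functions tend to $1$, $n_i$, $n_1^2-n_2^2$ and $n_1n_2$. Each is bounded by $\langle n\rangle$ raised to the degree of its limit. By (30), $\sum_jx_j^*e^{i\theta_j^0}Q(m_j)=0$ for every harmonic $Q$ of degree at most $d$. This contradicts Lemma 1(ii) and proves the claim.

*Step 4: instability for $0<\gamma<\gamma_c$.* Let $x$ be a unit eigenvector of $D(\gamma)$ for $-\zeta_0$. If $D$ were invertible on all of $U$, Cauchy's theorem would give

$$
\oint_{\partial U}\langle x,D^{-1}x\rangle\,d\zeta=0.
$$

On the arc, (29) shows that the integrand is $(\zeta-\zeta_0)^{-1}+O(\sqrt\alpha/\zeta_0)$. The arc therefore contributes $i\pi+O(\sqrt\alpha)$. On the diameter, the integrand has nonnegative imaginary part by (26). The two contributions cannot cancel, so $\det D$ has a zero in $U$. By Step 3 this zero is nonreal, and the vortex is unstable.

*Step 5: growth rates.* Let $D(\nu)x=0$ with $\nu$ nonreal and $|x|=1$. Put $\tilde q(z)=\langle x,\tilde D(z)x\rangle$. By (25) and Lemma 3, both $|\tilde q(\nu)|$ and the positive part of $\tilde q(0)$ are $O(e^{-c/\epsilon})$. Identity (28) holds for $\tilde q$ on the whole disc $|\nu|\le\nu_0$, and it gives $(\mathrm{Im}\,\nu)^2\lesssim e^{-c/\epsilon}\le e^{-c/\alpha}$. The growth rate is $(\lambda-3)\,\mathrm{Im}\,\nu$, and $\lambda-3\le2$ below threshold. ∎

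### G. The eight-site vortex near $\alpha=1$

*Proof of Theorem 3.* For $\alpha\ge1/2$ and large $\lambda$, we have $\|H-1\|\le7\epsilon$, $D=\tilde D$, and $\Omega_0$ is the whole disc $|\nu|\le\nu_0$.

A quarter turn followed by multiplication by $-1$ commutes with $\mathcal L$ and $J$. It acts on the phase modes by $x_j\mapsto x_{j+2}$. So $D$ splits into four $2\times2$ blocks $D_l$, acting on the vectors $x_j=e^{i\pi lj/4}y_{j\bmod2}$, for $l=0,1,2,3$. By (25) and Rouché's theorem, each $\det D_l$ has four zeros in the disc. By (20), they are symmetric under conjugation.

The sector $l=0$ contains $w_1$, $w_2$ and two independent combinations of the $f_j$. By (27), these span a four-dimensional subspace on which $\mathcal L\le0$. The vectors vanishing on $\Lambda$ have codimension four in this sector. The argument of Lemma 3 therefore applies without any lower bound on $M_\alpha$. It gives $D_0(0)\le0$ and shows that $\det D_0$ has only real zeros.

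For the other sectors we expand to second order at $\nu=\epsilon z$, with $z$ bounded. Put

$$
\Sigma_{jk}=i\kappa_{jk}\sin\theta_{jk}\quad(\Sigma_{jj}=0),\qquad \omega_{jk}=\sum_{n\notin\Lambda}\kappa_\alpha(n-m_j)\kappa_\alpha(n-m_k).
$$

The block of $\mathcal L-\nu J$ between phase and amplitude modes is $\epsilon(\Sigma-z)$. On the amplitude modes and the sites off $\Lambda$, the operator is $\mathrm{diag}(-2,1)+O(\epsilon)$. The Schur complement is therefore

$$
D(\epsilon z)=\mathcal E^*\mathcal L\mathcal E+\tfrac12\epsilon^2(z-\Sigma)^2-\epsilon^2(\omega_{jk}\cos\theta_{jk})_{jk}+O(\epsilon^3).
$$

By symmetry, $r_j=r_k$ whenever $\cos\theta_{jk}\ne0$. So (6) and (16) give

$$
\langle e_j,\mathcal Le_j\rangle=\epsilon\sum_{k\ne j}\kappa_{jk}\cos\theta_{jk}+\epsilon^2\sum_k\omega_{jk}\cos\theta_{jk}+O(\epsilon^3).
$$

Combining these formulas,

$$
2\epsilon^{-2}D(\epsilon z)=(z-\Sigma)^2-2M^{\rm eff}+O(\epsilon), \tag{31}
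$$

where $M^{\rm eff}$ is the matrix (9) with $\kappa_{jk}$ replaced by $\kappa_{jk}/\epsilon+\omega_{jk}$.

As $\alpha\to1$, $\kappa_\alpha$ tends in $\ell^2$ to the nearest-neighbor kernel. Thus $\omega_{jk}\to1$ for distinct even sites, which share the origin as a neighbor, and $\omega_{jk}\to0$ for distinct odd sites. In sector $l$, $\Sigma$ tends to the matrix with zero diagonal and off-diagonal entries $s_l=2\sin(\pi l/4)$. If also $\lambda\to\infty$, then $\kappa_\alpha(n)/\epsilon=\tau[\eta(n)+o(1)]$ for each $n$ with $|n|>1$. Using (13), we obtain

$$
2\epsilon^{-2}D_l(\epsilon z)=\begin{pmatrix}z^2-X_l&-2s_lz\\-2s_lz&z^2-Y_l\end{pmatrix}+o(1+\tau), \tag{32}
$$

where, by (5),

$$
\begin{aligned}
X_2&=8\tau\eta(1,1)+4,\\
Y_2&=8\tau\eta(2,0)-4=4(\tau/\tau_1-1),\\
X_1=X_3&=4\tau[\eta(1,1)-\eta(2,0)]-2=2(\tau/\tau_3-1),\\
Y_1=Y_3&=4\tau[\eta(2,0)-\eta(2,2)]-2=2(\tau/\tau_2-1).
\end{aligned}
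$$

For $\tau\ge\tau_3+\delta$, all these numbers are $\gtrsim1+\tau$. Hence $D(0)\le0$, and (28) proves stability.

For bounded $\tau$, the limiting characteristic equation is

$$
z^4-(X_l+Y_l+4s_l^2)z^2+X_lY_l=0. \tag{33}
$$

If $X_lY_l<0$, it has a pair of nonzero imaginary roots. By Rouché's theorem, $\det D_l$ then has nonreal zeros.

If $X_lY_l>0$, then $X_l+Y_l+4s_l^2>2\sqrt{X_lY_l}$. This is immediate when both numbers are positive. When both are negative, it follows from $X_l,Y_l>-s_l^2$. So (33) has four simple real roots. The four zeros of $\det D_l$ lie near them, one near each, and are real by conjugation symmetry.

The product $X_lY_l$ is negative for $l=2$ when $\tau<\tau_1$, and for $l=1,3$ when $\tau_2<\tau<\tau_3$. For $\tau_1<\tau<\tau_2$ it is positive in all three sectors. The conclusions are uniform on the compact intervals $[0,\tau_1-\delta]$, $[\tau_1+\delta,\tau_2-\delta]$ and $[\tau_2+\delta,\tau_3-\delta]$. This proves the theorem. ∎

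At $\tau=0$ and $l=2$, Eq. (33) has the root $z^2=8-\sqrt{80}<0$. This recovers the nearest-neighbor instability of Ref. [3].

## IV. Conclusions

The fractional square lattice supports spectrally stable vortices of every charge at every exponent $0<\alpha<1$. At small $\alpha$, each of our branches has exactly one stability transition, where its fastest internal mode reaches the continuous spectrum. The threshold power decreases strictly as $\alpha$ is lowered and tends to $Z/\chi$ according to the square-root law (11). Below threshold the vortex is always unstable, but its growth rates are smaller than any power of $\alpha$.

The limit $Z/\chi$ is a property of the infinite lattice. There $\sum_nK^\alpha(n)$ is the mean of $\sigma^\alpha$ and tends to 1 as $\alpha\to0$, whereas the sum over a fixed box tends to 0. This accounts for the difference between (10) and the estimate $P\approx(Z/\chi)(\lambda-4)$ of Ref. [10].

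Near $\alpha=1$, the weak long-range coupling competes with second-order nearest-neighbor effects. The eight-site vortex then needs a power of order $1/(1-\alpha)$ to enter its high-power stable range, and a narrow unstable window interrupts that range. This gives a mechanism for the piecewise stability domain seen in [10].

Our results concern spectral stability only. We have not estimated $\alpha_0$ or $\alpha_2$, proved monotonicity of the threshold at intermediate exponents, or treated the six-site pattern of [10].
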